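\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\tBA}{\mathsf{S4.tBA}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ctbl}[1]{[#1]^{\omega}}

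\title[The Modal Logic of Proper Forcing Is $\mathsf{S4}$]
{The Modal Logic of Proper Forcing Is $\mathsf{S4}$.\\
So Is That of $\omega_1$-Preserving Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The best known upper bound on the modal logic of
\(\omega_1\)-preserving forcing is given by Medvedev frames, and it has
recently turned out to be undecidable. We determine the logic itself.
If \(\ZFC\) is consistent, the \(\ZFC\)-provable modal principles of
\(\omega_1\)-preserving forcing are exactly the theorems of \(\Sf\).
The same holds for proper, semiproper, stationary set preserving and
subcomplete forcing, and for forcing that adds no reals. For these
classes this solves a problem of Hamkins and L\"owe. The case of
c.c.c.\ forcing remains open.

The proof passes through an object that we call a record: a definable
transfinite sequence of numbers to which forcing can append any number,
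but whose existing entries it cannot alter. The entries are stored at
ordinals below \(\omega_2\). We construct one record from cofinalities
and another from stationary sets of countable sets. Reading a record as
a path through a finite Kripke frame then turns any countermodel for
\(\Sf\) into sentences of set theory.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

The modal logic of forcing was introduced by Hamkins and L\"owe
\cite{HL2008}. Let \(\Gamma\) be a definable class of forcing notions.
For a sentence \(\sigma\) of set theory, \(\Box_\Gamma\sigma\) is the
sentence saying that every poset in \(\Gamma\) forces \(\sigma\).
A \emph{\(\Gamma\)-translation} is a map \(H\) from modal formulas to
sentences of set theory that commutes with the Boolean connectives and
satisfies \(H(\Box\varphi)=\Box_\Gamma H(\varphi)\). The modal logic of
\(\Gamma\)-forcing is
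\begin{equation}
 \Log(\Gamma)=\{\varphi:\ZFC\vdash H(\varphi)
 \text{ for every \(\Gamma\)-translation }H\}.
\end{equation}
We assume throughout that \(\ZFC\) is consistent.

Hamkins and L\"owe proved that the logic of the class of all forcing
notions is \(\mathsf{S4.2}\). They asked for the logics of restricted
classes, such as c.c.c.\ forcing and proper forcing. Hamkins, Leibman
and L\"owe \cite{HLL2015} obtained \(\mathsf{S4.3}\) for collapse
forcing and Cohen forcing, and \(\mathsf{S4.2}\) for countably closed
forcing. Ya'ar \cite{Yaar2021} obtained \(\mathsf{S4.2}\) for
\(\sigma\)-centered forcing. All these classes validate the directedness
axiom \(\Diamond\Box p\to\Box\Diamond p\). The classes behind the
standard forcing axioms do not. It was shown in \cite{HLL2015} that
their logics are contained in \(\mathsf{S4.3}\) and do not contain
\(\mathsf{S4.2}\). To our knowledge, none of them has been determined.

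Medvedev frames enter at this point. Split \(\omega_1\) into finitely
many stationary pieces. An \(\omega_1\)-preserving forcing can destroy
the stationarity of any of them, as long as one survives. The possible
sets of survivors are the nonempty subsets of a finite set, and under
reverse inclusion these form a Medvedev frame. This led in
\cite{HLL2015} to the upper bound \(\tBA\) for \(\omega_1\)-preserving
forcing, where \(\tBA\) is the logic of the Medvedev frames with their
points replaced by finite clusters. Related frames were studied for
c.c.c.\ forcing by Inamdar \cite{Inamdar2013} and Xiao \cite{Xiao2024}.
Pawlowski \cite{Pawlowski2026} has now proved that Medvedev logic
\(\ML\) is \(\Pi^0_1\)-complete, and Almeida and Knudstorp
\cite{AK2026} independently proved it undecidable. The G\"odel
translation reduces \(\ML\) to \(\tBA\), so this upper bound has no
effective axiomatization. One would like to know whether the logics of
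forcing share this defect.

We prove that they do not. The logics of \(\omega_1\)-preserving,
stationary set preserving, semiproper and proper forcing are all equal
to \(\Sf\) (Theorem~\ref{thm:main}). So are the logics of subcomplete
forcing, of \({<}\omega_1\)-proper forcing, and of forcing that adds no
reals. In each case the constructible universe already validates nothing
beyond \(\Sf\). For the classes between proper and stationary set
preserving forcing, the same is true of every model of the Ground Axiom,
whatever large cardinals it contains. Our method does not reach
c.c.c.\ forcing, and Proposition~\ref{prop:ccc} explains why.

The difficulty is visible on a root with three maximal successors. We
need three mutually exclusive, permanent statements such that each can
be forced whenever none holds yet. Three stationary pieces will not do,
since a forcing can remove one option and leave the other two. We
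therefore use a proper class of binary choices, arranged so that every
forcing settles an initial segment of them and leaves the rest
available. The boundary is the current \(\omega_2\).

For \(\omega_1\)-preserving forcing the choices are cofinalities. Once a
regular cardinal of \(L\) has size \(\omega_1\), its cofinality is
\(\omega\) or \(\omega_1\), and it cannot change again. By the covering
lemma, the choice cannot be made any earlier. A countably closed
collapse assigns cofinality \(\omega_1\) to as long an interval of
cardinals as we like, and Namba forcing then assigns cofinality
\(\omega\) to the next one. The location of that cardinal encodes a
number.

Proper forcing cannot make an uncountable cofinality countable, so it
needs a different construction. Once an ordinal \(\theta\) has size
\(\omega_1\), its countable subsets have a club of length \(\omega_1\),
which remains a club in all later extensions. We ask whether
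stationarily many of these countable sets generate, over the ground
model, a model containing club many of them. The answer is permanent.
Before the collapse we can make it negative by adding Cohen reals, and
positive by coding the whole universe into one real.

The passage from an extendible definable sequence to \(\Sf\) follows
Hamkins's use of Woodin's universal algorithm for models of arithmetic
\cite{Hamkins2018}, and the universal finite set of Hamkins and Woodin
\cite{HW2017}. Those sequences rely on ill-founded end extensions,
whereas ours grow by forcing. That Namba forcing and the collapse of
\(\omega_2\) cannot be amalgamated is well known; see for example
\cite{Viale2016}. The use of countable sets of ordinals to remember
reals goes back to \cite{AS1983,Gitik1985,Velickovic1992}, and a
different permanent coding by proper forcing appears in \cite{CV2006}.

Section~\ref{sec:record} defines records and states two preparatory
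lemmas, which are proved in Appendix~\ref{app:opening}.
Sections~\ref{sec:cofinalities} and~\ref{sec:stationary} give the two
constructions and can be read independently.
Section~\ref{sec:recognition} converts a record into translations, and
Section~\ref{sec:assembly} draws the conclusions.

\section{The forcing class and its record}
\label{sec:record}

We follow \cite{Jech2003} for set theory and \cite{CZ1997} for modal
logic. All generic extensions are by set forcing. As usual, statements
about generic extensions abbreviate statements about the forcing
relation. Reals are elements of \(2^\omega\).

For an uncountable ordinal \(\theta\), we write \(\ctbl{\theta}\) for
the set of its countable subsets. A set \(X\subseteq\ctbl{\theta}\) is
stationary iff for every \(F:[\theta]^{<\omega}\to\theta\) some member
of \(X\) is closed under \(F\). The poset \(\Col(\omega_1,\mu)\)
consists of the countable partial functions from \(\omega_1\) to
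\(\mu\). It is countably closed. Hence it adds no countable sets of
ordinals and preserves the stationary subsets of every
\(\ctbl{\theta}\).

If \(x\) is a set of ordinals in a generic extension of \(V\), then
\(V[x]\) is the least inner model of \(\ZFC\) that includes \(V\) and
contains \(x\). It is the union of the models \(L[a,x]\) for sets of
ordinals \(a\in V\). So it is definable from \(V\) and \(x\), and does
not depend on the extension in which it is computed.

\begin{definition}[Forcing class]\label{def:class}
A \emph{forcing class} is a class \(\Gamma\) of posets, defined without
parameters, such that \(\ZFC\) proves that \(\Gamma\) contains the
trivial poset and is closed under two-step iteration.
A \emph{\(\Gamma\)-extension} of a model \(W\) is a generic extension by
a poset that belongs to \(\Gamma\) in \(W\). A modal formula \(\varphi\)
is \emph{\(\Gamma\)-valid in \(W\)} if \(W\models H(\varphi)\) for every
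\(\Gamma\)-translation \(H\).
\end{definition}

The relation of \(\Gamma\)-extension is thus reflexive and transitive.
We treat two types of forcing class. In each, the conditions are
required to be provable in \(\ZFC\).
\begin{description}[leftmargin=5.6em,labelwidth=5em,style=multiline]
\item[Type (N)] Every poset in \(\Gamma\) preserves \(\omega_1\). The
class contains every \(\Col(\omega_1,\mu)\), and if \(\CH\) holds it
contains Namba forcing.
\item[Type (S)] Every poset in \(\Gamma\) preserves the stationary
subsets of \(\omega_1\). The class contains every
\(\Col(\omega_1,\mu)\) and every c.c.c.\ poset.
\end{description}
Both types preserve \(\omega_1\), so we write \(\omega_1\) without a
superscript.

\begin{definition}[Record]\label{def:record}
A \emph{record} for \(\Gamma\) over \(V\) is a formula without
parameters that defines, in each \(\Gamma\)-extension \(W\) of \(V\), a
sequence \(\rec^W\) of natural numbers, of some ordinal length, subject
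to the following conditions.
\begin{description}[leftmargin=3.4em,labelwidth=2.8em,style=multiline]
\item[(R0)] \textbf{Start.} The sequence \(\rec^V\) is empty.
\item[(R1)] \textbf{Permanence.} If \(W'\) is a \(\Gamma\)-extension of
\(W\), then \(\rec^W\) is an initial segment of \(\rec^{W'}\).
\item[(R2)] \textbf{Writing.} For every \(v\in\omega\), there is a
\(\Gamma\)-extension \(W'\) of \(W\) such that \(\rec^{W'}\) is
\(\rec^W\) followed by a nonempty sequence all of whose entries are
\(v\).
\end{description}
Here \(W\) ranges over all \(\Gamma\)-extensions of \(V\).
\end{definition}

Notice that in (R2) we have no control over the forcing that produced
\(W\). Both constructions deal with this by working far above its size.
They encode numbers by cardinals in the same way.

\begin{definition}[Letters]\label{def:letter}
Fix the ground model \(V\). An ordinal \(\lambda\) \emph{has letter}
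\(v\in\omega\) if \(\lambda=\aleph^V_{\beta+2v+2}\) for some limit
ordinal \(\beta>0\).
\end{definition}

An ordinal has at most one letter. If \(\lambda\) has a letter, it is
regular in \(V\), and the next ordinal with a letter is
\((\lambda^{++})^V\).

\begin{lemma}[Positioning \(\omega_2\)]\label{lem:position}
Let \(W\) be an \(\omega_1\)-preserving generic extension of \(V\), and
let \(v\in\omega\). There is a cardinal \(\mu\) of \(V\) such that
\(\lambda=(\mu^+)^V\) has letter \(v\), and every extension \(W_1\) of
\(W\) by \(\Col(\omega_1,\mu)^W\) has these properties:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item \(W_1\) is a generic extension of \(V\) by a poset of size at most
\(\mu\) in \(V\);
\item \(W_1\) satisfies \(\CH\), and \(\omega_2^{W_1}=\lambda\).
\end{enumerate}
\end{lemma}

\begin{lemma}[Coding by a real]\label{lem:real}
Let \(W_1\) be an \(\omega_1\)-preserving generic extension of \(V\) by
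a poset of size at most \(\mu\) in \(V\), and suppose that \(\mu\) has
size \(\omega_1\) in \(W_1\). Then \(W_1\) has a c.c.c.\ extension of
the form \(V[r]\), where \(r\) is a real.
\end{lemma}

Both lemmas use standard techniques. Their proofs are in
Appendix~\ref{app:opening}.

\section{From cofinalities to a record}
\label{sec:cofinalities}

In this section \(V=L\), and \(\Gamma\) is a forcing class of type (N).
We use two classical results.

\begin{fact}[Covering; Jensen \cite{DJ1975}]\label{fact:covering}
If \(0^\#\) does not exist, every set \(X\) of ordinals is contained in
a constructible set of size at most \(|X|+\omega_1\). In particular,
this holds in every generic extension of \(L\).
\end{fact}

\begin{fact}[Namba forcing; \cite{Namba1971}, {\cite[Chapter~28]{Jech2003}}]
\label{fact:namba}
Namba forcing has size at most \(2^{\omega_2}\) and gives \(\omega_2\)
countable cofinality. Under \(\CH\) it adds no reals.
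\end{fact}

For a \(\Gamma\)-extension \(W\) of \(L\), we put
\begin{equation}
 M^W=\{\lambda:\lambda\text{ has a letter and }\cf^W(\lambda)=\omega\}.
\end{equation}
We let \(\rec^W\) list the letters of the members of \(M^W\), taking
those members in increasing order. The next lemma shows that \(M^W\) is
a set, and that it can grow only at its end.

\begin{lemma}[The boundary is \(\omega_2\)]\label{lem:boundary}
Let \(W\) be a \(\Gamma\)-extension of \(L\), and let \(W'\) be a
\(\Gamma\)-extension of \(W\). Then \(M^W\subseteq\omega_2^W\) and
\(M^{W'}\cap\omega_2^W=M^W\).
\end{lemma}

\begin{proof}
Take \(\lambda\in M^W\). By Fact~\ref{fact:covering}, a countable
cofinal subset of \(\lambda\) is contained in a constructible
\(Y\subseteq\lambda\) of size at most \(\omega_1\) in \(W\). The order
type of \(Y\) is \(\lambda\), because \(\lambda\) is regular in \(L\).
Hence \(\lambda<\omega_2^W\).

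Now let \(\lambda<\omega_2^W\) have a letter. Its cofinality in \(W\) is
\(\omega\) or \(\omega_1\). Both cardinals remain regular in \(W'\), so
\(\cf^{W'}(\lambda)=\cf^W(\lambda)\).
\end{proof}

We next write a given number \(v\) over a given \(\Gamma\)-extension
\(W\). Choose \(\mu\), \(\lambda\) and \(W_1\) by
Lemma~\ref{lem:position}. The collapse adds no countable sets of
ordinals, so \(M^{W_1}=M^W\). Since \(W_1\) satisfies \(\CH\), its Namba
forcing belongs to \(\Gamma\). Let \(W_2\) be the resulting extension.

We compute \(M^{W_2}\). Since \(\lambda=\omega_2^{W_1}\),
Lemma~\ref{lem:boundary} gives \(M^{W_2}\cap\lambda=M^{W_1}\), and
Fact~\ref{fact:namba} gives \(\lambda\in M^{W_2}\). To deal with larger
ordinals, recall that \(W_1\) extends \(L\) by a poset of size less than
\(\lambda\). Thus the regular cardinals of \(L\) from \(\lambda\)
upwards are regular in \(W_1\), and \(2^\lambda=\lambda^+\) still holds
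there. So the Namba forcing of \(W_1\) has size at most \(\lambda^+\),
and it preserves all regular cardinals from \(\lambda^{++}\) upwards.
These include every ordinal above \(\lambda\) that has a letter.
Therefore
\begin{equation}
 M^{W_2}=M^W\cup\{\lambda\},\qquad M^W\subseteq\lambda.
\label{eq:namba-step}
\end{equation}

\begin{theorem}[Record from cofinalities]\label{thm:cofinalities}
Every forcing class of type \textup{(N)} has a record over \(L\).
\end{theorem}

\begin{proof}
The definition of \(\rec\) has no parameters. Ordinals with a letter are
uncountable and regular in \(L\), so \(M^L\) is empty and (R0) holds.
Lemma~\ref{lem:boundary} gives (R1). Equation~\eqref{eq:namba-step}
gives (R2), since \(\lambda\) has letter \(v\).
\end{proof}

\section{From stationary sets to a record}
\label{sec:stationary}

Now let \(\Gamma\) be a forcing class of type (S). The ground model
\(V\) may be any model of \(\ZFC\) that is defined, in all its generic
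extensions, by one formula without parameters.\footnote{The
constructible universe is an example. So is any model of the Ground
Axiom of Reitz \cite{Reitz2007}, which says that the universe is not a
nontrivial generic extension of an inner model. Such a model is its own
mantle, and the mantle is definable without parameters and is invariant
under forcing by a theorem of Usuba \cite{Usuba2017}.} Again we import
two results.

\begin{fact}[Gitik \cite{Gitik1985}]\label{fact:gitik}
Let \(M\) be an inner model of \(\ZFC\), and suppose that some real does
not belong to \(M\). Then \(\ctbl{\theta}\setminus M\) is stationary for
every ordinal \(\theta\geq\omega_2\).\footnote{Here \(\omega_2\) is that
of the outer model. The general case follows from \(\theta=\omega_2\) by
lifting the stationary set, since \(y\in M\) implies
\(y\cap\omega_2\in M\). See also \cite{AS1983,Velickovic1992}.}
\end{fact}

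\begin{fact}[Foreman and Magidor \cite{FM2001}]\label{fact:mutual}
Let \(\kappa_0<\kappa_1<\cdots\) be uncountable regular cardinals with
supremum \(\theta\). For each \(n\), let \(S_n\subseteq\kappa_n\) be a
stationary set of ordinals of countable cofinality. Then the sets
\(S_n\) are mutually stationary: for every
\(F:[\theta]^{<\omega}\to\theta\) there is \(N\subseteq\theta\), closed
under \(F\), with \(\sup(N\cap\kappa_n)\in S_n\) for all \(n\).
\end{fact}

The second fact lets a single countable set remember any given real.

\begin{lemma}[Remembering a real]\label{lem:remember}
Let \(\lambda\) be regular and uncountable in \(V\), let
\(\theta=(\lambda^{+\omega})^V\), and let \(W\) be an extension of \(V\)
by a \(\lambda\)-c.c.\ poset. For every real \(r\in W\), the set
\(\{x\in\ctbl{\theta}:r\in V[x]\}\) is stationary in \(W\).
\end{lemma}

\begin{proof}
Put \(\kappa_n=(\lambda^{+n})^V\). In \(V\), choose a sequence of pairs
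\(E_n^0,E_n^1\) of disjoint stationary subsets of \(\kappa_n\),
consisting of ordinals of countable cofinality. By the chain condition,
each \(\kappa_n\) is regular in \(W\) and these sets are stationary
there.

Work in \(W\), and fix \(F:[\theta]^{<\omega}\to\theta\). Apply
Fact~\ref{fact:mutual} with \(S_n=E_n^{r(n)}\) to obtain \(N\). Choose a
countable cofinal subset of each \(N\cap\kappa_n\), and let \(x\) be the
closure of their union under \(F\). Then \(x\) is a countable subset of
\(N\), and \(\sup(x\cap\kappa_n)\in E_n^{r(n)}\) for every \(n\). So
\(r\) is definable from \(x\) and a sequence in \(V\).
\end{proof}

We can now say how an ordinal stores a number.

\begin{definition}[Dominant sets]\label{def:dominant}
Work in a \(\Gamma\)-extension \(W\) of \(V\), and let \(\theta\) be an
uncountable ordinal. A set \(x\in\ctbl{\theta}\) is \emph{dominant for
\(\theta\)} if \(\ctbl{\theta}\cap V[x]\) contains a club of
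\(\ctbl{\theta}\). The ordinal \(\theta\) \emph{carries} \(v\in\omega\)
if
\begin{equation}
 \{x\in\ctbl{\theta}:x\text{ is dominant for }\theta
 \text{ and }\omega_2^{V[x]}\text{ has letter }v\}
\label{eq:carries}
\end{equation}
is stationary.
\end{definition}

We let \(M^W\) be the set of ordinals \(\theta\) with
\(\omega_2^V\leq\theta<\omega_2^W\) that carry some number in \(W\). The
sequence \(\rec^W\) lists, for the members of \(M^W\) in increasing
order, the least number that each carries.

It matters that we ask for stationarily many dominant sets. A single
dominant set could be created by later forcing, but it would lie outside
the club that was fixed when \(\theta\) was collapsed.

\begin{lemma}[Permanence]\label{lem:permanence}
Let \(W\) be a \(\Gamma\)-extension of \(V\), let \(W'\) be a
\(\Gamma\)-extension of \(W\), and let
\(\omega_1\leq\theta<\omega_2^W\). Then \(\theta\) carries the same
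numbers in \(W\) and in \(W'\).
\end{lemma}

\begin{proof}
Fix a bijection \(e:\omega_1\to\theta\) in \(W\), and put
\(x_\delta=e[\delta]\) for \(\delta<\omega_1\). In both models the sets
\(x_\delta\) form a club of \(\ctbl{\theta}\). So in either model a set
\(X\subseteq\ctbl{\theta}\) is stationary, or contains a club, iff
\(\{\delta:x_\delta\in X\}\) has the same property in \(\omega_1\).
For a subset of \(\omega_1\) that belongs to \(W\), both properties are
absolute between \(W\) and \(W'\), since \(\Gamma\) has type (S).

For each \(\delta\), the set
\(D_\delta=\{\varepsilon<\omega_1:x_\varepsilon\in V[x_\delta]\}\) is
the same in both models, and \(x_\delta\) is dominant iff \(D_\delta\)
contains a club. The ordinal \(\omega_2^{V[x_\delta]}\) is also the same
in both. Hence the two models agree on the set of those \(\delta\) for
which \(x_\delta\) belongs to \eqref{eq:carries}. They therefore agree
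on its stationarity.
\end{proof}

Before the collapse, an ordinal is not yet committed. The following
lemma is what gives us control over it.

\begin{lemma}[Dominant sets after a collapse]\label{lem:after-collapse}
Let \(U\) be a \(\Gamma\)-extension of \(V\), and let \(U'\) be an
extension of \(U\) by some \(\Col(\omega_1,\mu)^U\). Suppose that
\(\theta\geq\omega_2^U\) and that \(x\) is dominant for \(\theta\) in
\(U'\). Then \(x\in U\), and \(V[x]\) contains every real of \(U\).
\end{lemma}

\begin{proof}
The collapse adds no countable sets of ordinals, so \(x\in U\). If
\(V[x]\) omits a real of \(U\), then \(\ctbl{\theta}\setminus V[x]\) is
stationary in \(U\), by Fact~\ref{fact:gitik}. The collapse preserves
its stationarity. So \(x\) is not dominant in \(U'\).
\end{proof}

It remains to write a given number \(v\) over a given
\(\Gamma\)-extension \(W\). We pass through four further extensions.
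\begin{enumerate}[label=\textbf{(\arabic*)},leftmargin=2.8em]
\item Add \(\omega_1\) Cohen reals to \(W\), obtaining \(W_0\). Then
\(\omega_2^{W_0}=\omega_2^W\).
\item Apply Lemma~\ref{lem:position} to \(W_0\) and \(v\), obtaining
\(\mu\), \(\lambda\) and the collapse \(W_1\). Then
\(\omega_2^{W_1}=\lambda\), and \(\lambda\) has letter \(v\).
\item Apply Lemma~\ref{lem:real} to \(W_1\), obtaining a c.c.c.\
extension \(W_2=V[r]\). Then \(\omega_2^{W_2}=\lambda\).
\item Put \(\theta^*=(\lambda^{+\omega})^V\), and force with
\(\Col(\omega_1,\theta^*)\) over \(W_2\), obtaining \(W_3\).
\end{enumerate}
Each step belongs to \(\Gamma\), so \(W_3\) is a \(\Gamma\)-extension of
\(W\). The first two steps leave an interval of ordinals blank, and the
last two write \(v\).

\begin{proposition}[Writing a number]\label{prop:writing}
The following hold in \(W_3\).
\begin{enumerate}[label=\textup{(\alph*)},nosep]
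\item No ordinal \(\theta\) with \(\omega_2^W\leq\theta<\lambda\)
carries a number.
\item No ordinal \(\theta\geq\lambda\) carries a number other than
\(v\).
\item The ordinal \(\theta^*\) carries \(v\), and
\(\lambda\leq\theta^*<\omega_2^{W_3}\).
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), fix such a \(\theta\). Every countable set of ordinals
\(x\in W_0\) belongs to the extension of \(W\) by countably many of the
Cohen reals. Any of the remaining Cohen reals lies outside \(V[x]\).
By Lemma~\ref{lem:after-collapse} with \(U=W_0\), no set is dominant for
\(\theta\) in \(W_1\). So \(\theta\) carries no number in \(W_1\). Since
\(\theta<\omega_2^{W_1}\), Lemma~\ref{lem:permanence} transfers this to
\(W_3\).

For (b), let \(x\) be dominant for \(\theta\geq\lambda\) in \(W_3\).
By Lemma~\ref{lem:after-collapse} with \(U=W_2\), we have \(x\in W_2\)
and \(r\in V[x]\). Hence \(V[x]=W_2\). It follows that
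\(\omega_2^{V[x]}=\lambda\), whose only letter is \(v\).

For (c), the inequalities are immediate from step (4). The model \(W_2\)
is obtained from \(V\) by a poset of size at most \(\mu\) followed by a
c.c.c.\ poset, and this iteration is \(\lambda\)-c.c. By
Lemma~\ref{lem:remember}, the set
\(X=\{x\in\ctbl{\theta^*}\cap W_2:r\in V[x]\}\) is stationary in
\(W_2\). It remains stationary in \(W_3\). For \(x\in X\) we have
\(V[x]=W_2\), and \(W_2\) contains every countable subset of
\(\theta^*\) in \(W_3\). So every \(x\in X\) is dominant in \(W_3\), and
\(\omega_2^{V[x]}=\lambda\) has letter \(v\).
\end{proof}

\begin{theorem}[Record from stationary sets]\label{thm:stationary}
Suppose that one formula without parameters defines \(V\) in all its
generic extensions. Then every forcing class of type \textup{(S)} has a
record over \(V\).
\end{theorem}

\begin{proof}
The definition of \(\rec\) refers only to the class \(V\), so it needs
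no parameters. In \(V\) the interval from which \(M^V\) is drawn is
empty, which gives (R0). Lemma~\ref{lem:permanence} gives (R1). By the
same lemma and Proposition~\ref{prop:writing}, the sequence
\(\rec^{W_3}\) consists of \(\rec^W\) followed by at least one entry,
and all the new entries are \(v\). This is (R2).
\end{proof}

\section{Recognizing a Kripke world by a sentence}
\label{sec:recognition}

We fix a forcing class \(\Gamma\) with a record over \(V\). We also fix
a finite Kripke model \((F,\preceq,\Vdash)\) whose relation is reflexive
and transitive, and a world \(u_0\in F\). We may assume that
\(F\subseteq\omega\). Our aim is to attach a world of \(F\) to each
\(\Gamma\)-extension, so that forcing moves us along \(\preceq\) in all
possible ways. This is a labelling in the sense of \cite{HLL2015}.

We treat a record as a list of requests to move. A request is granted
when its target is accessible, and ignored otherwise. Formally, we
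define the \emph{state} \(\st(t)\in F\) of a sequence \(t\) of natural
numbers by recursion on its length.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item The empty sequence has state \(u_0\).
\item If \(v\in F\) and \(\st(t)\preceq v\), then
\(\st(t^\frown v)=v\). Otherwise \(\st(t^\frown v)=\st(t)\).
\item If \(t\) has limit length \(\eta\), then \(\st(t)\) is the least
number that equals \(\st(t{\restriction}\xi)\) for cofinally many
\(\xi<\eta\).
\end{enumerate}
The number in (iii) exists because \(F\) is finite. The function \(\st\)
is absolute between transitive models.

\begin{lemma}[Properties of states]\label{lem:states}
Let \(t\) be an initial segment of \(t'\).
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item \(\st(t)\preceq\st(t')\).
\item Suppose that \(v\in F\), \(\st(t)\preceq v\), and \(t'\) is \(t\)
followed by a nonempty sequence with constant value \(v\). Then
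\(\st(t')=v\).
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts go by induction on the length of \(t'\). For (a), the
successor step uses (ii) and transitivity. At a limit, if \(t\neq t'\),
then \(\st(t')\) is the state of some proper initial segment of \(t'\)
that extends \(t\), and the induction hypothesis applies. For (b), the
first new entry moves the state to \(v\), and later entries keep it
there. At a limit, \(v\) is then the only state that occurs cofinally.
\end{proof}

For a \(\Gamma\)-extension \(W\) of \(V\), we put \(u^W=\st(\rec^W)\).
We let \(H\) be the \(\Gamma\)-translation in which \(H(p)\) is the
sentence
\begin{equation}
 \bigvee_{u\in F,\ u\Vdash p}\text{``the state of the record is \(u\)''}.
\end{equation}
An empty disjunction is read as a false sentence. Since \(F\) is a fixed
finite set of numbers, \(H(p)\) has no parameters.

\begin{theorem}[Recognition]\label{thm:recognition}
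For every modal formula \(\varphi\) and every \(\Gamma\)-extension \(W\)
of \(V\),
\[
 W\models H(\varphi)\quad\Longleftrightarrow\quad u^W\Vdash\varphi.
\]
In particular, \(V\models H(\varphi)\) iff \(u_0\Vdash\varphi\).
\end{theorem}

\begin{proof}
We argue by induction on \(\varphi\). Variables and Boolean connectives
are immediate, so we consider \(\Box\psi\).

Suppose that \(u^W\Vdash\Box\psi\), and let \(W'\) be a
\(\Gamma\)-extension of \(W\). By (R1) and Lemma~\ref{lem:states}(a), we
have \(u^W\preceq u^{W'}\), so \(u^{W'}\Vdash\psi\). As \(W'\) is also a
\(\Gamma\)-extension of \(V\), the induction hypothesis gives
\(W'\models H(\psi)\). Thus \(W\models H(\Box\psi)\).

Suppose instead that \(\psi\) fails at some \(v\) with \(u^W\preceq v\).
By (R2) and Lemma~\ref{lem:states}(b), some \(\Gamma\)-extension \(W'\)
of \(W\) has \(u^{W'}=v\). By the induction hypothesis \(H(\psi)\) fails
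in \(W'\), so \(H(\Box\psi)\) fails in \(W\).

The last assertion holds because \(u^V=u_0\), by (R0).
\end{proof}

\section{The modal logics of the forcing classes}
\label{sec:assembly}

The lower bound is routine, and we include it for completeness.

\begin{proposition}\label{prop:sound}
For every forcing class \(\Gamma\), we have
\(\Sf\subseteq\Log(\Gamma)\).
\end{proposition}

\begin{proof}
The sentences forced by a poset include the theorems of \(\ZFC\) and are
closed under logical consequence. This gives necessitation and the axiom
\(\Box(p\to q)\to(\Box p\to\Box q)\). The trivial poset gives
\(\Box p\to p\), and closure under two-step iteration gives
\(\Box p\to\Box\Box p\). Closure under modus ponens and substitution is
clear from the definition of \(\Log(\Gamma)\).
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let \(\Gamma\) be a forcing class of type \textup{(N)} or \textup{(S)}.
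If \(\ZFC\) is consistent, then \(\Log(\Gamma)=\Sf\). Moreover, the
formulas that are \(\Gamma\)-valid in a model of \(\ZFC+V{=}L\) are
exactly the theorems of \(\Sf\). If \(\Gamma\) has type \textup{(S)},
this is true of every model of \(\ZFC\) and the Ground Axiom.
\end{theorem}

\begin{proof}
Let \(V\) be one of the models in the statement. By
Proposition~\ref{prop:sound}, every theorem of \(\Sf\) is
\(\Gamma\)-valid in \(V\). Suppose that \(\varphi\notin\Sf\). Since
\(\Sf\) has the finite model property \cite{CZ1997}, the formula
\(\varphi\) fails at a world \(u_0\) of a finite reflexive and
transitive model. Theorem~\ref{thm:cofinalities} or
Theorem~\ref{thm:stationary} supplies a record for \(\Gamma\) over
\(V\). Theorem~\ref{thm:recognition} then supplies a translation \(H\)
with \(V\models\neg H(\varphi)\). So \(\varphi\) is not
\(\Gamma\)-valid in \(V\).

If \(\ZFC\) is consistent, it has a model satisfying \(V=L\). Hence for
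each \(\varphi\notin\Sf\) some \(H(\varphi)\) is unprovable, and
\(\Log(\Gamma)\subseteq\Sf\).
\end{proof}

\begin{corollary}\label{cor:classes}
If \(\ZFC\) is consistent, each of the following classes has modal logic
\(\Sf\).
\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{@{}ll@{}}
\toprule
\textup{\textbf{Class}} & \textup{\textbf{Type}}\\
\midrule
\(\omega_1\)\textup{-preserving forcing} & \textup{(N)}\\
\textup{forcing that adds no reals} & \textup{(N)}\\
\textup{subcomplete forcing} & \textup{(N)}\\
\textup{stationary set preserving forcing} & \textup{(S)}\\
\textup{semiproper forcing} & \textup{(S)}\\
\textup{proper forcing} & \textup{(S)}\\
\({<}\omega_1\)\textup{-proper forcing} & \textup{(S)}\\
\bottomrule
\end{tabular}
\end{center}
For the last four, the provable principles remain exactly \(\Sf\) when
\(\ZFC\) is replaced by any extension that is consistent with the Ground
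Axiom.
\end{corollary}

\begin{proof}
All seven classes are closed under two-step iteration, contain the
countably closed posets, and preserve \(\omega_1\). The last four
contain the c.c.c.\ posets and preserve stationary subsets of
\(\omega_1\). Under \(\CH\), Namba forcing belongs to the first two by
Fact~\ref{fact:namba}, and it is subcomplete by a theorem of Jensen. See
\cite{Jensen2014} for the facts about subcomplete forcing, and
\cite{Shelah1998} for those about the last four classes. Now apply
Theorem~\ref{thm:main}.
\end{proof}

In particular, all these logics are decidable and finitely
axiomatizable. The intuitionistic formulas whose G\"odel translations
they contain are exactly the theorems of intuitionistic logic. For
\(\omega_1\)-preserving forcing, the Medvedev frames had left open
anything up to \(\ML\).

We finish with the limit of the method. Both records move with
\(\omega_2\), which c.c.c.\ forcing preserves. No other choice of record
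can repair this.

\begin{proposition}\label{prop:ccc}
The class of c.c.c.\ posets has no record over any model of \(\ZFC\).
\end{proposition}

\begin{proof}
Suppose that it has a record over \(V\), and let \(W\) be a c.c.c.\
extension satisfying \(\mathrm{MA}_{\aleph_1}\). By (R2), there are
c.c.c.\ posets \(P_0,P_1\) in \(W\) such that \(P_i\) forces the first
new entry of the record to be \(i\). By \(\mathrm{MA}_{\aleph_1}\), the
product \(P_0\times P_1\) is c.c.c., so each factor remains c.c.c.\
after forcing with the other. By (R1), in the extension by the product
the first new entry is both \(0\) and \(1\), a contradiction.
\end{proof}

This does not show that c.c.c.\ forcing validates more than \(\Sf\). Its
logic remains open, as do those of cardinal-preserving and of countably
distributive forcing, which have neither of our two types.

\section*{Use of generative AI}

The arguments and the text of this paper were produced by an AI system.
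The proofs have not been checked in a proof assistant.

\appendix
\section{Proofs of the opening lemmas}
\label{app:opening}

\begin{proof}[Proof of Lemma~\ref{lem:position}]
Let \(W\) be an extension of \(V\) by the poset \(P\). Working in \(V\),
put \(\nu=|P|+\omega_1\) and \(\mu_0=\beth_{\nu^+}\). This is a strong
limit cardinal of cofinality \(\nu^+\). Hence \(\mu_0^\nu=\mu_0\), and
\(\mu_0=\aleph_\beta\) for a limit ordinal \(\beta>0\). Put
\(\mu=\aleph_{\beta+2v+1}\). Then \(\mu^\nu=\mu\) by the Hausdorff
formula, and \(\lambda=\mu^+\) has letter \(v\).

Consider a \(P\)-name for a function from \(\omega\) to
\(\omega_1\times\mu\). Up to forced equality, it is determined by the
partial function that sends \((p,n)\) to the value at \(n\) decided by
\(p\). There are at most \(\mu^\nu=\mu\) such partial functions. Every
nonempty condition of \(\Col(\omega_1,\mu)^W\) is the range of a
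function from \(\omega\) to \(\omega_1\times\mu\). So the two-step
iteration has a dense subset of size at most \(\mu\), which proves (a).

The same count shows that \(W\) has at most \(\mu\) reals. The collapse
adds no reals, preserves \(\omega_1\), and gives \(\mu\) size
\(\omega_1\). Thus \(\CH\) holds in \(W_1\). By (a), \(\lambda\) remains
a cardinal, so \(\lambda=\omega_2^{W_1}\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
We may write \(W_1=V[K]\), where the generic filter \(K\) is identified
with a subset of \(\mu\). In \(W_1\), choose a bijection
\(e:\omega_1\to\mu\). Let \(A\subseteq\omega_1\) code, through a pairing
function from \(V\), both the set \(e^{-1}[K]\) and the well-ordering
\(\{(\xi,\zeta):e(\xi)<e(\zeta)\}\). The well-ordering determines \(e\),
so \(W_1=V[A]\).

We code \(A\) by the almost disjoint forcing of Jensen and Solovay
\cite{JS1970}. Fix in \(V\) a sequence
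\(\langle a_\xi:\xi<\omega_1\rangle\) of infinite subsets of \(\omega\)
with pairwise finite intersections. A condition is a pair \((s,B)\),
where \(s\in2^{<\omega}\) and \(B\subseteq A\) is finite. A condition
\((s',B')\) extends \((s,B)\) if \(s'\supseteq s\), \(B'\supseteq B\),
and \(s'(n)=0\) whenever \(|s|\leq n<|s'|\) and
\(n\in\bigcup_{\xi\in B}a_\xi\). Conditions with the same first
coordinate are compatible, so the poset is c.c.c.

Let \(G\) be generic over \(W_1\), and let \(r\) be the union of the
first coordinates of its members. If \(\xi\in A\), then densely many
conditions have \(\xi\in B\), so \(r\) takes the value \(1\) only
finitely often on \(a_\xi\). If \(\xi\notin A\), then
\(a_\xi\setminus\bigcup_{\zeta\in B}a_\zeta\) is infinite for every
finite \(B\subseteq A\). By density, \(r\) then takes the value \(1\)
infinitely often on \(a_\xi\). Hence \(A\in V[r]\).

Finally, let \(G_r\) consist of the conditions \((s,B)\) such that
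\(s\subseteq r\) and \(r(n)=0\) for all \(n\geq|s|\) in
\(\bigcup_{\xi\in B}a_\xi\). Then \(G\subseteq G_r\), and any two
members of \(G_r\) are compatible. By genericity \(G=G_r\), so
\(G\in V[r]\). Therefore \(W_1[G]=V[r]\).
\end{proof}

\end{document}
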